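\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\xb{\mathbf{x}}

\begin{document}

\title[A stable Fr\"oberg theorem]{A stable Fr\"oberg theorem for uniform clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\"oberg's theorem says that the edge ideal of a graph has a linear resolution if and only if the complement of the graph is chordal. In higher degrees, chordality and linear quotients are both strictly stronger than having a linear resolution over all fields. We prove that the three properties agree, in every degree, after an explicit stabilization. Let $I$ be a square-free monomial ideal generated in degree $d$, and let $u_1,\ldots,u_4$ be the products of four disjoint sets of $m$ new variables. Then $I$ has a linear resolution over all fields if and only if, for large $m$, the square-free component of $(u_1,u_2)(u_3,u_4)I$ in degree $d+4m-2$ is the ideal of a chordal clutter, and if and only if this component has linear quotients. Dually, a pure simplicial complex is Cohen--Macaulay over $\mathbb{Z}$ if and only if a thickened double suspension of it is shellable. We also show that $y_1\cdots y_mI$ is the ideal of a chordal clutter for large $m$ exactly when the Alexander dual complex is homotopy Cohen--Macaulay. For cubic ideals this simpler condition is again equivalent to having a linear resolution over all fields, while in general it is undecidable.
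\end{abstract}

\maketitle

\section*{Introduction}

The simplest shape that the minimal free resolution of a graded ideal can take is the linear one, and a basic problem of combinatorial commutative algebra is to recognize it from the generators of a monomial ideal. Polarization reduces the problem to square-free ideals. A square-free monomial ideal $I$ generated in degree $d$ is encoded by a $d$-uniform clutter $\C$, whose circuits are the $d$-sets that do not support a generator. For $d=2$ the answer is complete. Fr\"oberg \cite{Fr} proved that $I$ has a linear resolution if and only if the graph $\C$ is chordal, and Herzog, Hibi and Zheng \cite{HHZ} added a third equivalent condition, namely that $I$ has linear quotients.

For $d\geq 3$ linearity depends on the field, and one asks for a combinatorial description of the ideals which have a linear resolution over all fields. The known exact criteria, such as those of Eagon and Reiner \cite{ER}, Connon and Faridi \cite{CF}, and Adiprasito, Nevo and Samper \cite{ANS}, are conditions on homology groups or on cycles. Elimination procedures have provided sufficient conditions; see \cite{Em, Wo, BYZ, Do}, and \cite{BP} for recent work on notions of chordality. Among them, the chordal clutters of Bigdeli, Yazdan Pour and Zaare-Nahandi form so large a class that it was asked whether they account for all ideals with a linear resolution over all fields \cite[Question~1]{BYZ}. Bigdeli and Yazdan Pour \cite{BY}, following a suggestion of Babson, showed that the dunce hat gives a cubic counterexample. Moreover, chordality does not imply linear quotients \cite[Example~3.14]{BYZ}, and linear quotients do not imply chordality \cite{BB}. So the three properties which coincide for graphs are distinct in general.

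\medskip
The purpose of this paper is to show that they coincide again after stabilization. Add to the vertex set four disjoint blocks of $m$ new vertices, let $u_1,\ldots,u_4$ be the products of the variables in these blocks, and put
\[
I_m=\big((u_1,u_2)(u_3,u_4)\,I\big)_{[d+4m-2]},
\]
where the subscript denotes the ideal generated by the square-free monomials of that degree. Over any given field, $I_m$ has a linear resolution if and only if $I$ does. Our main result, Theorem~\ref{main}, states that for all sufficiently large $m$
\begin{align*}
I \text{ has a linear resolution over all fields}
&\iff \text{the clutter of $I_m$ is chordal}\\
&\iff I_m \text{ has linear quotients}.
\end{align*}
The construction of $I_m$ involves no choices, and the two conditions on the right mention neither a field nor homology. The degree has to change in a statement of this kind: both conditions pass to induced subclutters, so nothing is gained by placing $\C$ as an induced subclutter in a larger one.

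Section~\ref{prelim} fixes the notation and expresses both chordality and linear quotients through filtrations by Boolean intervals. In Section~\ref{filtrations} we construct such filtrations from the connectivity of links (Theorem~\ref{core}). The topological input is Whitehead's simple homotopy theory \cite{Wh}. It is a familiar idea that extra room turns contractibility into collapsibility. A contractible complex has a collapsible product with a large cube \cite{AB}, and it can be expanded to a simplex if new vertices are allowed; see Lofano and Newman \cite{LN}. Proposition~\ref{expansion} is a version of the latter fact for highly connected complexes. What is needed here, in addition, is to treat all links at once and to control the size of every interval. New vertices have also been used by Doolittle, Goeckner and Lazar \cite{DGL} to construct partition extenders, and by Oh \cite{Oh} to complete shellings, which is not always possible on the original vertex set \cite{BS}.

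\medskip
The main theorem is proved in Section~\ref{stable}, in a form which describes the regularity of an arbitrary square-free monomial ideal. By Alexander duality it characterizes the complexes which are Cohen--Macaulay over $\ZZ$ in terms of shellability (Corollary~\ref{shellable}). It also gives a criterion in each fixed characteristic (Corollary~\ref{char p}).

In Section~\ref{homotopy} we ask what can be achieved by merely multiplying $I$ by new variables. Theorem~\ref{monomial multiple} shows that $y_1\cdots y_mI$ is the ideal of a chordal clutter for large $m$ if and only if the Alexander dual complex is homotopy Cohen--Macaulay. This yields a particularly simple answer in the first case beyond graphs: a square-free cubic monomial ideal has a linear resolution over all fields if and only if some multiple $y_1\cdots y_mI$ is the ideal of a chordal clutter (Theorem~\ref{cubic}). We finish with examples concerning the size of $m$. In the main theorem $m$ is bounded by a computable function of the number of variables, though not by a constant, and we obtain no explicit bound. In Theorem~\ref{monomial multiple} no computable bound exists.

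\section{Preliminaries}\label{prelim}

Let $V$ be a set of $n$ elements and $S=\KK[x_v\colon v\in V]$, where $\KK$ is a field. For $F\subseteq V$ we write $\xb_F=\prod_{v\in F}x_v$, and we abbreviate $F\cup\{v\}$ and $F\setminus\{v\}$ to $F+v$ and $F-v$. Unless stated otherwise, $I$ is a non-zero proper square-free monomial ideal of $S$.

\subsection{Simplicial complexes}
All complexes are finite and contain $\varnothing$. An element of the ground set need not be a vertex. We write $2^B$ for the simplex on $B$, and $\lk_\Gamma\sigma$ for the link of a face $\sigma$ in $\Gamma$. A complex is $(-1)$-connected if it has a vertex, and every complex is $j$-connected for $j\leq -2$.

We say that $\Gamma$ has \emph{homological depth at least $r$} if
\[
\widetilde H_j(\lk_\Gamma\sigma;\ZZ)=0\qquad\text{for all $\sigma\in\Gamma$ and $j\leq r-|\sigma|-2$},
\]
and \emph{homotopical depth at least $r$} if $\lk_\Gamma\sigma$ is $(r-|\sigma|-2)$-connected for all $\sigma\in\Gamma$. For $r=\dim\Gamma+1$, these are the definitions of being \emph{Cohen--Macaulay over $\ZZ$} and \emph{homotopy Cohen--Macaulay} \cite{Qu}, respectively. Pure shellable complexes have both properties. We refer to \cite{Bj} for these notions and for the nerve theorem. We shall also use the following classical result.

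\begin{thm}[Whitehead \cite{Wh}; see also \cite{Co}]\label{whitehead}
Two finite simply connected simplicial complexes which are homotopy equivalent are related, up to isomorphism, by a finite sequence of elementary simplicial collapses and expansions.
\end{thm}

\subsection{Multigraded Betti numbers and regularity}
The Alexander dual of the Stanley--Reisner complex of $I$ is
\[
\Gamma(I)=\{\sigma\subseteq V\colon\ \xb_{V\setminus\sigma}\in I\}.
\]
By Hochster's formula \cite[Corollary~1.40]{MS}, the non-zero multigraded Betti numbers of $I$ are among the numbers
$\beta_{i,V\setminus\sigma}(I)=\dim_\KK\widetilde H_{i-1}(\lk_{\Gamma(I)}\sigma;\KK)$ with $\sigma\in\Gamma(I)$. Together with the universal coefficient theorem, this gives
\begin{equation}\label{depth}
\reg I\leq t\text{ over all fields}\iff\Gamma(I)\text{ has homological depth at least }n-t.
\end{equation}

Let $I_{[t]}$ be the ideal generated by the square-free monomials of degree $t$ in $I$. If $I$ is generated in degrees at most $t$ and $t\leq n$, then $\Gamma(I_{[t]})$ consists of the faces of $\Gamma(I)$ with at most $n-t$ elements. Hence Hochster's formula shows that, over each field,
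\begin{equation}\label{truncation}
I_{[t]}\text{ has a linear resolution}\iff\reg I\leq t;
\end{equation}
compare \cite[Lemma~4.2]{BY}.

An ideal has \emph{linear quotients} if its minimal monomial generators can be listed as $w_1,\ldots,w_s$ so that each $(w_1,\ldots,w_{i-1}):w_i$ is generated by variables. For an ideal generated in one degree, this implies a linear resolution over all fields, and it is equivalent to the shellability of $\Gamma(I)$ \cite[Propositions~8.2.1 and~8.2.5]{HH}.

\subsection{Chordal clutters and simplicial subclutters}
A \emph{$d$-uniform clutter} $\C$ on $V$ is a set of $d$-subsets of $V$, called \emph{circuits}. It is \emph{complete} if it contains every $d$-subset. The \emph{ideal of} $\C$ is
$I(\bar\C)=(\xb_F\colon |F|=d,\ F\notin\C)$, and we call $\C$ the \emph{clutter of} this ideal. A \emph{clique} is a set all of whose $d$-subsets are circuits. A $(d-1)$-set $e$ is \emph{simplicial} if
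\[
N_\C[e]=e\cup\{v\in V\colon\ e+v\in\C\}
\]
is a clique.

Following \cite{BYZ}, we call $\C$ \emph{chordal} if it can be reduced to $\varnothing$ by repeatedly choosing a simplicial set of the current clutter and deleting all circuits which contain it. For $d=2$ these are the chordal graphs. If in each step one may delete only some of these circuits, the resulting clutters are the \emph{simplicial subclutters} of $\C$ \cite[Definition~2.1]{BY}; we count $\C$ itself among them. The circuits can always be deleted one at a time, since $e$ remains simplicial when a circuit containing it is removed. If $\varnothing$ is a simplicial subclutter of a non-complete clutter $\C$, then $I(\bar\C)$ has a linear resolution over all fields \cite[Corollary~2.5]{BY}.

\subsection{Interval filtrations}
By a \emph{family} we mean a set of subsets of a finite set. For families $P$ and $Q$ on disjoint sets, let $P*Q=\{G\cup H\colon G\in P,\ H\in Q\}$. We put
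\[
B^+=2^B\setminus\{\varnothing\},\qquad [R,F]=\{G\colon R\subseteq G\subseteq F\}\quad(R\subseteq F).
\]
If $P$ is a family on $V$ and $\pi\colon V'\to V$ is surjective, the \emph{inflation} of $P$ is $\pi^*P=\{G\subseteq V'\colon\pi(G)\in P\}$.

\begin{defn}
A partition $P=P_1\sqcup\cdots\sqcup P_s$ is an \emph{ordered decomposition} if $G\in P_i$, $H\in P_j$ and $G\subseteq H$ imply $i\leq j$. Empty parts are ignored. A \emph{filtration} of $P$ is an ordered decomposition into intervals $[R_i,F_i]$. It is an \emph{$r$-filtration} if $|F_i|\geq r$ for all $i$.
\end{defn}

This is the combinatorial form of a prime filtration whose factors have dimension at least $r$; compare \cite{Dr}.

\begin{lem}\label{rules}
\begin{itemize}
\item[\rm(a)] If every part of an ordered decomposition of $P$ has an $r$-filtration, then so does $P$.
\item[\rm(b)] If $P$ has an $r$-filtration and $Q$ has an $r'$-filtration, then $P*Q$ has an $(r+r')$-filtration.
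\item[\rm(c)] The family $B^+$ has a $1$-filtration, and $P*2^B$ has a $|B|$-filtration for every $P$.
\item[\rm(d)] The inflation $\pi^*[R,F]$ has a $\big(|R|+|\pi^{-1}(F\setminus R)|\big)$-filtration. If $P$ has an $r$-filtration, then so does $\pi^*P$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), concatenate the filtrations. For (b), order the joins of the intervals lexicographically. If $B=\{b_1,\ldots,b_m\}$, the intervals $[\{b_i\},\{b_1,\ldots,b_i\}]$ filter $B^+$. Every family has a $0$-filtration, obtained by listing its members according to size, so the rest of (c) follows from (b). Finally, $\pi^*[R,F]$ is the join of $2^{\pi^{-1}(F\setminus R)}$ and the families $\pi^{-1}(v)^+$, $v\in R$. This gives the first claim of (d). The second follows from (a), because inflation preserves ordered decompositions.
\end{proof}

The next lemma is essentially known. Part (a) is the usual shelling of a skeleton, and part (b) is the relation found by Bigdeli and Faridi \cite{BF} between chordality and the collapses of Wegner \cite{We}. We give the proof in our notation.

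\begin{lem}\label{dictionary}
Let $I$ be generated in degrees at most $t$, where $t\leq n$, and put $r=n-t$.
\begin{itemize}
\item[\rm(a)] If $\Gamma(I)$ has an $r$-filtration, then $I_{[t]}$ has linear quotients.
\item[\rm(b)] If $2^V\setminus\Gamma(I)$ has an $(r+1)$-filtration, then the clutter of $I_{[t]}$ is chordal.
\end{itemize}
\end{lem}

\begin{proof}
Fix a linear order on $V$. Of two sets of equal size, the lexicographically earlier one is the one containing the least element of their symmetric difference.

(a) The generators of $I_{[t]}$ are the monomials $\xb_{V\setminus\sigma}$ with $\sigma\in\Gamma(I)$ and $|\sigma|=r$. Order these faces by their intervals, and lexicographically within each interval. Let $\sigma'$ precede $\sigma\in[R,F]$. We have to find $i\in\sigma\setminus\sigma'$ and a face $\sigma''$ preceding $\sigma$ with $\sigma\setminus\sigma''=\{i\}$.

If $\sigma'$ lies in an earlier interval, then $R\nsubseteq\sigma'$, and we choose $i\in R\setminus\sigma'$. The face $\sigma-i$ lies in an earlier interval $[R',F']$. As $|F'|\geq r$, there is an $r$-set $\sigma''$ with $\sigma-i\subset\sigma''\subseteq F'$. If instead $\sigma'\in[R,F]$, choose any $i\in\sigma\setminus\sigma'$ and take $\sigma''=\sigma-i+\min(\sigma'\setminus\sigma)$.

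(b) Let $\Delta=\{G\colon\xb_G\notin I\}$. Taking complements turns the filtration into a partition of $\Delta$ into intervals $[E_i,N_i]$, $1\leq i\leq s$, with $|E_i|\leq t-1$, such that each $\Delta_i=\bigcup_{j>i}[E_j,N_j]$ is closed under taking subsets. In particular, $[E_i,N_i]$ consists of all members of $\Delta_{i-1}$ which contain $E_i$. Let $\C_i$ be the clutter of $t$-sets in $\Delta_i$. Then $\C_0$ is the clutter of $I_{[t]}$ and $\C_s=\varnothing$.

To pass from $\C_{i-1}$ to $\C_i$, run through the $(t-1)$-sets $e\in[E_i,N_i]$ in lexicographic order, deleting all circuits containing $e$. When $e$ is reached, its closed neighborhood in the current clutter is
\[
N=e\cup\{v\in N_i\setminus E_i\colon\ v>w\text{ for all }w\in e\setminus E_i\}.
\]
Every $t$-subset of $N$ belongs to $\C_{i-1}$. None of them has been deleted yet, because $e$ is the first $(t-1)$-set in $[E_i,N]$. Thus $e$ is simplicial.
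\end{proof}

\section{Filtrations obtained from new vertices}\label{filtrations}

In this section we show that a complex of homotopical depth at least $r$, which may have no $r$-filtration, acquires an $(r+1)$-filtration when it is joined with $B^+$ for a large set $B$. We work first with a weaker kind of filtration, in which only the intervals with one element are required to be large.

\begin{defn}
Let $c$ be an integer. A filtration is \emph{$c$-admissible} if each of its intervals $[\beta,\gamma]$ satisfies $\beta\neq\gamma$ or $|\gamma|>c$. For simplicial complexes $X\subseteq Y$, we write $X\preceq_cY$ if $Y\setminus X$ has a $c$-admissible filtration.
\end{defn}

The relation $\preceq_c$ is transitive. It holds when $Y$ is an elementary expansion of $X$, and when all faces in $Y\setminus X$ have dimension at least $c$.

\begin{prop}[{compare \cite{LN}}]\label{expansion}
If $X$ is a $(c-2)$-connected simplicial complex, then $X\preceq_c2^B$ for some non-empty finite set $B$.
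\end{prop}

\begin{proof}
For $c\leq0$ any non-empty set containing the vertices of $X$ will do. Let $c\geq1$, and call a complex \emph{good} if it satisfies the conclusion.

\medskip
\noindent\emph{Step 1. A complex $M$ with a $(c-1)$-admissible filtration is good.}

Let $W$ be the vertex set of $M$, and let $v$ be a new vertex. Adding $v$ to both ends of every interval shows that $M\preceq_c M*2^{\{v\}}$. The remaining subsets of $W+v$ are filtered by the intervals $[G,G+v]$ with $G\in2^W\setminus M$, taken in order of size. Hence $M\preceq_c2^{W+v}$.

\medskip
\noindent\emph{Step 2. If $X\preceq_cY$, then $X$ is good if and only if $Y$ is good.}

One direction is transitivity. Suppose that $X\preceq_c2^B$. Take a copy $B'$ of $B$ disjoint from the vertices of $Y$, and denote copies by primes, so that $X'\preceq_c2^{B'}$. Order the vertices of $X$ linearly and consider the standard triangulation of $X\times[0,1]$,
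\[
T=\{G\cup H'\colon\ G\cup H\in X,\ g\leq h\text{ for all }g\in G,\ h\in H\}.
\]
The faces with $H\neq\varnothing$ and $\min H=v$ are paired by adding $v$ to $G$ or removing it. Listing these pairs by decreasing $v$, and by size for each $v$, gives a filtration of $T\setminus X$. So $X\preceq_cT$, and by symmetry $X'\preceq_cT$.

Put $M=Y\cup T\cup2^{B'}$, and note that $Y\cap T=X$ and $T\cap2^{B'}=X'$. The successive differences of the chain $Y\subseteq Y\cup T\subseteq M$ are $T\setminus X$ and $2^{B'}\setminus X'$. Therefore $Y\preceq_cM$. On the other hand,
\[
M=[\varnothing,B']\sqcup(T\setminus X')\sqcup(Y\setminus X)
\]
is an ordered decomposition whose parts have $c$-admissible filtrations. By Step~1 the complex $M$ is good, and hence so is $Y$.

\medskip
\noindent\emph{Step 3. Every $(c-2)$-connected complex $X$ is good.}

By Step~2 we may replace $X$ by its $(c-1)$-skeleton. If $c=1$, then $X$ is a non-empty set of points. It is filtered by one interval $[\varnothing,\{v\}]$ and the remaining points, so Step~1 applies. If $c=2$, then $X$ is a connected graph. Start with $[\varnothing,\{v\}]$, grow a spanning tree by intervals of the form $[\{w\},\{w,z\}]$, and add the other edges one at a time. Again Step~1 applies.

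Let $c\geq3$. Then $X$ is simply connected and homotopy equivalent to a wedge of $(c-1)$-spheres. Triangulate this wedge as a union $M$ of boundaries of simplices on sets $G_1+v,\ldots,G_q+v$, where the $G_i$ are disjoint $c$-sets; for $q=0$, let $M$ be the point $v$. Filter $M$ by $[\varnothing,\{v\}]$, then the intervals $[G,G+v]$ with $\varnothing\neq G\subsetneq G_i$ in order of size, and finally the single faces $G_i$. By Step~1, $M$ is good. Theorem~\ref{whitehead} and repeated use of Step~2 show that $X$ is good.
\end{proof}

We now apply the proposition to all links of a complex simultaneously. The construction, which builds the complex out of full simplices, is modeled on irreducible resolutions \cite{Mi}.

\begin{thm}\label{core}
Let $\Gamma$ be a simplicial complex of homotopical depth at least $r\geq0$. Then $\Gamma*B^+$ has an $(r+1)$-filtration for every sufficiently large set $B$ of new vertices.
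\end{thm}

\begin{proof}
\emph{Step 1. Choice of the new vertices.} We construct a finite set $B_\varnothing$ and a labeling $\lambda\colon B_\varnothing\to\Gamma$ such that, with
\[
B_\sigma=\{b\colon\lambda(b)\supseteq\sigma\},\qquad
X_\sigma=\{\varnothing\}\cup\bigcup_{\tau\in\Gamma,\ \tau\supsetneq\sigma}2^{B_\tau},
\]
one has
\begin{equation}\label{labels}
B_\sigma\neq\varnothing\quad\text{and}\quad X_\sigma\preceq_{r-|\sigma|}2^{B_\sigma}\qquad\text{for all }\sigma\in\Gamma.
\end{equation}

Treat the faces in order of decreasing size, creating the vertices with label $\sigma$ when $\sigma$ is treated. At that moment the sets $B_\tau$ with $\tau\supsetneq\sigma$ are non-empty and will not change any more. The complex $X_\sigma$ is covered by the simplices on the sets $B_{\sigma+v}$, where $v$ is a vertex of $\lk_\Gamma\sigma$. For a non-empty set $G$ of such vertices,
\[
\bigcap_{v\in G}B_{\sigma+v}=\{b\colon\lambda(b)\supseteq\sigma\cup G\},
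\]
and this set is non-empty exactly when $\sigma\cup G\in\Gamma$. By the nerve theorem, $X_\sigma$ is homotopy equivalent to $\lk_\Gamma\sigma$; if $\sigma$ is a facet, both are $\{\varnothing\}$. Thus $X_\sigma$ is $(r-|\sigma|-2)$-connected. Apply Proposition~\ref{expansion} with $c=r-|\sigma|$, choose the additional vertices to be distinct from all those created so far, and give them the label $\sigma$. This establishes \eqref{labels}.

\medskip
\noindent\emph{Step 2. A filtration of $\Gamma*B_\varnothing^+$.} For $\beta\in B_\varnothing^+$ put $\lambda(\beta)=\bigcap_{b\in\beta}\lambda(b)$. Then $2^{B_\sigma}\setminus X_\sigma$ consists of the non-empty sets $\beta$ with $\lambda(\beta)=\sigma$. We divide the members $\tau\cup\beta$ of $\Gamma*B_\varnothing^+$ according to whether $\tau\subseteq\lambda(\beta)$ or not. This partitions $\Gamma*B_\varnothing^+$ into the families
\begin{align*}
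P_\sigma&=\{\tau\cup\beta\colon\ \tau\subseteq\lambda(\beta)=\sigma\}=2^\sigma*\big(2^{B_\sigma}\setminus X_\sigma\big),\\
Q_\sigma&=\{\sigma\cup\beta\colon\ \sigma\nsubseteq\lambda(\beta)\}=\{\sigma\}*\big(2^{B_\varnothing}\setminus2^{B_\sigma}\big),
\end{align*}
where $\sigma\in\Gamma$. List first the $P_\sigma$ by decreasing $|\sigma|$, and then the $Q_\sigma$ by increasing $|\sigma|$.

This is an ordered decomposition. Indeed, let $\tau'\subseteq\tau$ and $\varnothing\neq\beta'\subseteq\beta$. If $\tau\cup\beta\in P_\sigma$, then $\tau'\subseteq\sigma\subseteq\lambda(\beta')$, so $\tau'\cup\beta'\in P_{\sigma'}$ for some $\sigma'\supseteq\sigma$. If $\tau\cup\beta\in Q_\tau$, then $\tau'\cup\beta'$ belongs either to some $P_{\sigma'}$ or to $Q_{\tau'}$.

Filter $P_\sigma$ by joining $[\varnothing,\sigma]$ with the intervals given by \eqref{labels}. To filter $Q_\sigma$, write $B_\varnothing\setminus B_\sigma=\{b_1,\ldots,b_q\}$ and join $[\sigma,\sigma]$ with the intervals $[\{b_i\},B_\sigma\cup\{b_1,\ldots,b_i\}]$. These have distinct ends, since $B_\sigma\neq\varnothing$. We obtain a filtration of $\Gamma*B_\varnothing^+$ by intervals $[\alpha,\sigma]*[\beta,\gamma]$, with $\sigma\in\Gamma$ and $\gamma\subseteq B_\varnothing$, each of which satisfies
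\begin{equation}\label{alternative}
\beta\neq\gamma\qquad\text{or}\qquad|\sigma|+|\gamma|\geq r+1.
\end{equation}

\medskip
\noindent\emph{Step 3. Inflation.} Let $|B|\geq(r+1)|B_\varnothing|$. Choose a map $\pi\colon B\to B_\varnothing$ whose fibers all have at least $r+1$ elements, and extend it by the identity on the ground set of $\Gamma$. The inflations of the intervals of Step~2 form an ordered decomposition of $\Gamma*B^+$. By Lemma~\ref{rules}(d), the inflation of $[\alpha,\sigma]*[\beta,\gamma]$ has a $k$-filtration with
\[
k=|\sigma|+|\beta|+(r+1)\,|\gamma\setminus\beta|.
\]
By \eqref{alternative} we have $k\geq r+1$, and Lemma~\ref{rules}(a) completes the proof.
\end{proof}

\section{Stabilized clutters and linear resolutions}\label{stable}

Theorem~\ref{core} has a homotopical hypothesis, whereas a resolution only detects homology. We pass from one to the other by a suspension, in which the two suspension points are replaced by simplices. For disjoint non-empty sets $A$ and $B$, let
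\[
Z(A,B)=2^A\cup2^B.
\]
This is the complex $\Gamma\big((\xb_A,\xb_B)\big)$ on the ground set $A\cup B$.

\begin{lem}\label{suspension}
If $\Gamma$ has homological depth at least $r\geq 0$ and $|A|,|B|\geq r+1$, then $\Gamma*Z(A,B)$ has homotopical depth at least $r+1$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider a face $\sigma\cup\alpha$ with $\sigma\in\Gamma$ and $\alpha\subseteq A$. Put $c=r-|\sigma|$. We must show that the link of this face is $(c-|\alpha|-1)$-connected. If $\alpha=A$, there is nothing to prove, because $c-|A|-1\leq-2$. If $\varnothing\neq\alpha\neq A$, the link is a cone.

If $\alpha=\varnothing$, the link is homotopy equivalent to the suspension of $\lk_\Gamma\sigma$, so its reduced integral homology vanishes in degrees at most $c-1$. This is enough when $c\leq1$. For $c\geq2$ the complex $\lk_\Gamma\sigma$ is connected. Its suspension is then simply connected, and the Hurewicz theorem applies.
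\end{proof}

\begin{defn}\label{stabilization}
Let $I$ be generated in degrees at most $t$, where $t\leq n$. For $m\geq1$, let $A_1,\ldots,A_4$ be disjoint sets of $m$ new vertices, and put
\[
J_m=(\xb_{A_1},\xb_{A_2})(\xb_{A_3},\xb_{A_4}),\qquad I_m=(IJ_m)_{[t+4m-2]}.
\]
We call $I_m$ the \emph{$m$-th stabilization} of $I$ with respect to $t$, and denote its clutter by $\C_m$. If $I$ is the ideal of a $d$-uniform clutter, we take $t=d$.
\end{defn}

\begin{ex}
Let $I=I(\bar\C)$ for a $d$-uniform clutter $\C$. A set of $d+4m-2$ vertices fails to be a circuit of $\C_m$ exactly when it contains a $d$-subset of $V$ which is not a circuit of $\C$, at least one of $A_1,A_2$, and at least one of $A_3,A_4$. For $m=1$, the complex $\Gamma(I_1)$ is the ordinary double suspension of $\Gamma(I)$. It has $\Gamma(I)$ as a link, so $I_1$ has linear quotients only if $I$ does. Thus the size of the blocks is essential.
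\end{ex}

We can now prove the main result of the paper.

\begin{thm}\label{main}
With the notation of Definition~\ref{stabilization}, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\reg I\leq t$ over all fields.
\item[\rm(b)] For all sufficiently large $m$, the clutter $\C_m$ is chordal and $I_m$ has linear quotients.
\item[\rm(c)] $\C_m$ is chordal for some $m$.
\item[\rm(d)] $\varnothing$ is a simplicial subclutter of $\C_m$ for some $m$.
\item[\rm(e)] $I_m$ has linear quotients for some $m$.
\end{itemize}
In particular, the ideal of a non-complete uniform clutter has a linear resolution over all fields if and only if it satisfies any one of {\rm(b)--(e)}.
\end{thm}

\begin{proof}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) and (b)$\Rightarrow$(e) are clear.

Under either (d) or (e), some $I_m$ has a linear resolution over all fields. The ideal $IJ_m$ is generated in degrees at most $t+2m\leq t+4m-2$, so \eqref{truncation} gives $\reg(IJ_m)\leq t+4m-2$. The minimal resolution of a product of ideals in disjoint sets of variables is the tensor product of their minimal resolutions. Since $\reg(\xb_{A_1},\xb_{A_2})=2m-1$, we get $\reg(IJ_m)=\reg I+4m-2$. This proves (a).

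Now assume (a). Put $\Gamma=\Gamma(I)$ and $r=n-t$. By \eqref{depth}, $\Gamma$ has homological depth at least $r$. Fix sets $A$ and $B$ of $r+1$ new vertices each. Lemma~\ref{suspension} and Theorem~\ref{core} show that $\Gamma*Z(A,B)*A_3^+$ has an $(r+2)$-filtration whenever $m=|A_3|$ is large enough. We also take $m\geq r+2$, and put
\[
U=V\cup A_1\cup A_2,\qquad\Gamma'=\Gamma*Z(A_1,A_2).
\]
Inflating along surjections $A_1\to A$ and $A_2\to B$, we see from Lemma~\ref{rules}(d) that
\begin{equation}\label{key}
\Gamma'*A_3^+\ \text{ has an $(r+2)$-filtration}.
\end{equation}

The complex $\Lambda_m=\Gamma(IJ_m)$ equals $\Gamma'*Z(A_3,A_4)$. There are ordered decompositions
\begin{align*}
\Lambda_m&=\big(\Gamma'*2^{A_4}\big)\sqcup\big(\Gamma'*A_3^+\big),\\
2^{U\cup A_3\cup A_4}\setminus\Lambda_m&=\big(\Gamma'*A_3^+*A_4^+\big)\sqcup\big((2^U\setminus\Gamma')*2^{A_3\cup A_4}\big).
\end{align*}
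By \eqref{key} and Lemma~\ref{rules}, the two parts in the first line have $(r+2)$-filtrations, and the two parts in the second line have $(r+3)$-filtrations. Hence $\Lambda_m$ has an $(r+2)$-filtration and its complement has an $(r+3)$-filtration. Since
\[
(n+4m)-(t+4m-2)=r+2,
\]
the two parts of Lemma~\ref{dictionary}, applied to $IJ_m$, give (b).
\end{proof}

Polarization preserves regularity, so the theorem applies to an arbitrary monomial ideal after polarizing it. By Alexander duality we obtain a converse, up to stabilization, of the fact that shellable complexes are Cohen--Macaulay.

\begin{cor}\label{shellable}
Let $\Gamma$ be a pure simplicial complex of dimension $k$, and let $Z_m$ be the disjoint union of two simplices with $m$ vertices each. Then $\Gamma$ is Cohen--Macaulay over $\ZZ$ if and only if the $(k+2)$-skeleton of $\Gamma*Z_m*Z_m$ is shellable for some $m$. In that case it is shellable for all large $m$.
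\end{cor}

\begin{proof}
After enlarging the ground set if necessary, we have $\Gamma=\Gamma(I)$ for an ideal $I$ generated in degree $t=n-k-1\geq1$. The skeleton in question is $\Gamma(I_m)$. Apply \eqref{depth} and Theorem~\ref{main}.
\end{proof}

Although chordality does not depend on a field, a further factor singles out any prescribed prime characteristic $p$. Triangulate the space obtained by attaching a disk to a circle along a map of degree $p$. By Hochster's formula for induced subcomplexes, its Stanley--Reisner ideal has regularity $4$ in characteristic $p$ and at most $3$ in every other characteristic. Let $L_{p,n}$ be the product of $n$ copies of this ideal in disjoint sets of new variables.

\begin{cor}\label{char p}
Let $I$ be generated in degree $d$. Then $I$ has a linear resolution in characteristic $p$ if and only if some stabilization of $IL_{p,n}$ with respect to $t=d+4n$ is the ideal of a chordal clutter, and if and only if some such stabilization has linear quotients. It has a linear resolution in characteristic zero if and only if this holds for some prime $p$.
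\end{cor}

\begin{proof}
In characteristic $p$ we have $\reg(IL_{p,n})=\reg I+4n$. In any other characteristic, $\reg(IL_{p,n})\leq n+3n$. So the first assertion is Theorem~\ref{main} for $IL_{p,n}$. The second holds because the Betti numbers in characteristic zero are at most those in characteristic $p$, with equality for all but finitely many $p$.
\end{proof}

\begin{rem}\label{computable}
There is a computable function $\mu$ such that conditions (c), (d) and (e) of Theorem~\ref{main} need only be tested at $m=\mu(n)$. Indeed, for each $n$ there are finitely many pairs $(I,t)$, and (a) is decidable by \eqref{depth}. For each pair satisfying (a), an exhaustive search finds an $m$ for which $\Lambda_m$ and its complement have the filtrations obtained in the proof. By Lemma~\ref{rules}(d), such filtrations then exist for every larger $m$.
\end{rem}

\section{Homotopy Cohen--Macaulay complexes vs.\ chordal clutters}\label{homotopy}

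Multiplication by a new variable changes a minimal resolution only by a shift of degrees, and it has no effect on linear quotients. We show in this section that it has a strong effect on chordality. We begin with a homotopical counterpart of \cite[Corollary~2.5(c)]{BY}.

\begin{lem}\label{invariance}
Let $\D$ be a simplicial subclutter of a non-complete uniform clutter $\C$. Then $\Gamma(I(\bar\C))$ is homotopy Cohen--Macaulay if and only if $\Gamma(I(\bar\D))$ is.
\end{lem}

\begin{proof}
We may assume that $\D$ is obtained by deleting one circuit $e+v$, where $e$ is simplicial. Put $\sigma=V\setminus(e+v)$, $r=|\sigma|$ and $R=V\setminus N_\C[e]\subseteq\sigma$. The two complexes are $\Gamma=\Gamma(I(\bar\C))$ and $\Gamma'=\Gamma\cup2^\sigma$.

Let $\tau\subseteq\sigma$. If $R\subseteq\tau$, then $V\setminus\tau$ is a clique, so $\tau\notin\Gamma$. If there is an element $i\in R\setminus\tau$, then $e+i$ is not a circuit and is disjoint from $\tau+v$, so $\tau+v\in\Gamma$. Consequently $\Gamma'\setminus\Gamma=[R,\sigma]$, and $\Gamma$ contains the cone with apex $v$ over $\Gamma\cap2^\sigma$.

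The link in $\Gamma'$ of a new face $\tau$ is $2^{\sigma\setminus\tau}$, which has the required connectivity. The links of faces not contained in $\sigma$ do not change. For $\tau\in\Gamma\cap2^\sigma$, the link gains the interval $[R\setminus\tau,\sigma\setminus\tau]$. If the ends of this interval differ, the new link collapses to the old one. Otherwise one cell of dimension $r-|\tau|-1$ is attached, and its boundary lies in a cone with apex $v$ inside the old link. Then
\[
\lk_{\Gamma'}\tau\simeq\lk_\Gamma\tau\vee\mathbb{S}^{r-|\tau|-1}.
\]
In both cases, one link is $(r-|\tau|-2)$-connected if and only if the other is.
\end{proof}

\begin{thm}\label{monomial multiple}
Let $I$ be generated in degree $d$, and let $\D_m$ be the clutter of the ideal $y_1\cdots y_mI\subset S[y_1,\ldots,y_m]$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Gamma(I)$ is homotopy Cohen--Macaulay.
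\item[\rm(b)] $\D_m$ is chordal for all sufficiently large $m$.
\item[\rm(c)] $\varnothing$ is a simplicial subclutter of $\D_m$ for some $m\geq0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $B$ be the set of new vertices, $\Gamma=\Gamma(I)$ and $r=n-d$. Then $\Gamma(y_1\cdots y_mI)$ is the same complex $\Gamma$, regarded on the ground set $V\cup B$.

Assume (a). In the ordered decomposition
\[
2^{V\cup B}\setminus\Gamma=\big(\Gamma*B^+\big)\sqcup\big((2^V\setminus\Gamma)*2^B\big),
\]
both parts have $(r+1)$-filtrations for large $m$, by Theorem~\ref{core} and Lemma~\ref{rules}(c). Lemma~\ref{dictionary}(b) now gives (b), which in turn implies (c). Finally, the complex attached to the empty clutter is a skeleton of a simplex, and so is homotopy Cohen--Macaulay. Thus (c) implies (a) by Lemma~\ref{invariance}.
\end{proof}

Two questions are raised in \cite{BY}: whether a clutter having $\varnothing$ as a simplicial subclutter is chordal, and whether a simplicial subclutter of a chordal clutter is chordal. Both have positive answers after multiplication by variables.

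\begin{cor}
Let $\C$ be a non-complete uniform clutter. If $\varnothing$ is a simplicial subclutter of $\C$, or if $\C$ is a simplicial subclutter of a chordal clutter, then $y_1\cdots y_mI(\bar\C)$ is the ideal of a chordal clutter for all large $m$.
\end{cor}

\begin{proof}
By Lemma~\ref{invariance}, the complex $\Gamma(I(\bar\C))$ is homotopy Cohen--Macaulay. If the given chordal clutter is complete, one applies the lemma after the first circuit has been deleted, when the complex is a simplex. Now use Theorem~\ref{monomial multiple}.
\end{proof}

In degree three, no fundamental group can stand in the way.

\begin{thm}\label{cubic}
A square-free monomial ideal $I$ generated in degree $3$ has a linear resolution over all fields if and only if $y_1\cdots y_mI$ is the ideal of a chordal clutter for some $m$.
\end{thm}

\begin{proof}
By \eqref{depth} and Theorem~\ref{monomial multiple}, we have to show that $\Gamma(I)$ is homotopy Cohen--Macaulay whenever it is Cohen--Macaulay over $\ZZ$. By the Hurewicz theorem, it suffices to prove that every link $X=\lk_{\Gamma(I)}\sigma$ of dimension at least two is simply connected. This is a Cohen--Macaulay complex on a ground set of $w=n-|\sigma|$ elements, and its facets have $w-3$ elements.

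Suppose first that $w\geq8$. Let $\mathcal N$ be the nerve of the covering of $X$ by its facets, so that $\mathcal N\simeq X$. Call two facets \emph{adjacent} if they share $w-4$ vertices. The link of a vertex $v$ of $X$ is Cohen--Macaulay, hence connected in codimension one. So any two facets containing $v$ are joined by a chain of adjacent facets containing $v$, and this chain lies in a simplex of $\mathcal N$. It follows that every loop in $\mathcal N$ is homotopic to a closed chain of adjacent facets. Fix a facet $F_0$. It misses only three elements of the ground set, so it meets the intersection of any two adjacent facets. Thus every such chain lies in the closed star of $F_0$ in $\mathcal N$, and is null-homotopic.

Now let $w\leq7$. Since $X$ is connected and $H_1(X;\ZZ/2)=0$, we may choose triangles of $X$ whose boundaries form a basis of the $1$-cycles modulo $2$. Together with the $1$-skeleton of $X$, they form a $\ZZ/2$-acyclic subcomplex $Y$. Bagchi and Datta \cite{BD} proved that a $\ZZ/2$-acyclic simplicial complex with at most seven vertices is collapsible. Hence $\pi_1(Y)$ is trivial, and so is its quotient $\pi_1(X)$.
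\end{proof}

\begin{ex}
The triangles of the dunce hat in \cite[Example~4.5]{BY} form a $3$-uniform clutter in which no circuit contains a simplicial set, while its ideal $I$ has a linear resolution over all fields. By Theorem~\ref{cubic}, the clutter of $y_1\cdots y_mI$ is chordal for some $m$.
\end{ex}

We close by showing that the suspension in Theorem~\ref{main} cannot be replaced by a multiplication in higher degrees, and that $m$ must be allowed to grow.

\begin{prop}\label{limits}
\begin{itemize}
\item[\rm(a)] For every $m\geq1$ there is an ideal $I$ with a linear resolution over all fields such that $\C_m$ is not chordal, $I_m$ does not have linear quotients, and no multiple $y_1\cdots y_kI$ is the ideal of a chordal clutter.
\item[\rm(b)] No algorithm decides, for an ideal $I$ with a linear resolution over all fields, whether some multiple $y_1\cdots y_mI$ is the ideal of a chordal clutter. In particular, the least such $m$, when it exists, has no computable upper bound in terms of $n$.
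\end{itemize}
\end{prop}

\begin{proof}
Let $X$ be a connected complex with at least two vertices, and let $r\geq3$. Inflate $X$ along a map $\pi$ whose fibers have $r$ elements. Then $\pi^*X\simeq X$, because the coverings of the two complexes by their facets have the same nerve. Let $X(r)$ be the $(r-1)$-skeleton of $\pi^*X$. It is pure, so $X(r)=\Gamma(I)$ for an ideal $I$ generated in one degree.

If $\sigma$ is a face with $0<|\sigma|<r$, then any element of $\pi^{-1}(\pi(\sigma))\setminus\sigma$ is a cone point of its link in $\pi^*X$. So its link in $X(r)$ is $(r-|\sigma|-2)$-connected. Consequently, $I$ has a linear resolution over all fields if and only if $\widetilde H_j(X;\ZZ)=0$ for $j\leq r-2$, and $X(r)$ is homotopy Cohen--Macaulay if and only if $X$ is $(r-2)$-connected.

(a) Let $X$ be a triangulation of the Poincar\'e homology sphere with one facet removed. It is acyclic and not simply connected. Take $r=2m+1$. Then $I$ has a linear resolution over all fields, and the last assertion follows from Theorem~\ref{monomial multiple}. The link of $A_1\cup A_3$ in $\Gamma(I_m)$ is the $2$-skeleton of $X(r)$, which is not simply connected. So $\Gamma(I_m)$ is not homotopy Cohen--Macaulay. It is therefore not shellable, and $\C_m$ is not chordal by Theorem~\ref{monomial multiple}.

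(b) Such an algorithm would decide whether a finite connected complex $X$ is simply connected: compute $H_1(X;\ZZ)$, and if this group vanishes, run the algorithm on the ideal of $X(3)$. This contradicts the Adian--Rabin theorem, by which the triviality of a finitely presented group is undecidable \cite{Ra}. The last statement follows because the chordality of a given clutter is decidable.
\end{proof}

\end{document}
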